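\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mi}{\mathbf{i}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\meas}{\operatorname{Meas}}
\newcommand{\diag}{\operatorname{diag}}

\title[A short proof of reducibility for the 1d harmonic oscillator]
{A short proof of reducibility for the 1d quantum harmonic oscillator with a quasi-periodic bounded potential}
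\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haus and Wang proved that the one-dimensional quantum harmonic oscillator with a small, bounded, time quasi-periodic potential is reducible for most frequencies, provided the spatial derivative of the potential is $O(|x|^\delta)$ for some $\delta<1$. We give a short self-contained proof. The KAM iteration is run at fixed frequency in the operator norm of $L^2(\bR)$, and it propagates neither decay of matrix elements nor derivatives in the frequency. The two facts about the eigenvalues that the measure estimate requires are read off afterwards from approximate Floquet eigenfunctions. The bound on the measure of the excluded frequencies improves to $O(\epsilon^{1/3})$ for every $\delta<1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the forced harmonic oscillator
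\begin{equation}\label{sch}
\mi\partial_t\psi=H\psi+\epsilon V(x,\omega t)\psi,\qquad H=-\partial_x^2+x^2,\qquad (t,x)\in\bR^2,
\end{equation}
with small $\epsilon>0$ and frequency $\omega\in\Pi:=[0,2\pi)^n$. The potential is a real $C^1$ function on $\bR\times\bT^n$, where $\bT^n=\bR^n/(2\pi\bZ)^n$. It has a holomorphic extension in $\theta$ to a strip $\bT^n_\sigma=\{|\Im\theta|<\sigma\}$, and for some $\delta\in(0,1)$ and $C>0$,
\begin{equation}\label{pot}
|V(x,\theta)|\le C,\qquad |\partial_xV(x,\theta)|\le C(1+|x|)^\delta\qquad\text{on }\bR\times\bT^n_\sigma .
\end{equation}
The equation is called reducible if a quasi-periodic unitary change of unknown makes it autonomous.

The first reducibility results for \eqref{sch} required decay of the perturbation. See Combescure \cite{Com} for periodic forcing, and W.-M.~Wang \cite{WM}, Gr\'ebert--Thomann \cite{GT} and Wang--Liang \cite{WL} for quasi-periodic forcing. Decay makes the corrections $d_i$ to the eigenvalues $\lambda_i=2i-1$ of $H$ tend to zero, so that each KAM step has to exclude essentially finitely many resonances. Bambusi \cite{Bam} treated non-decaying perturbations in symbol classes, and results in higher dimension can be found in \cite{BGMR,GP}. Eliasson asked whether boundedness of a smooth $V$ is enough (see \cite{HW,LW}). That question is not settled here.

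Liang and Wang \cite{LW} observed that decay of the differences $d_{i+1}-d_i$ suffices, and they obtained it when $V$ and $x\partial_xV$ are bounded. Their tool is the difference matrix $(P_{i+1,j+1}-P_{ij})$ of the perturbation, which goes back to Chodosh \cite{Cho} and Faou--Gr\'ebert \cite{FG}. Haus and Wang \cite{HW} refined the method and reached \eqref{pot}. In both papers much of the work consists in showing that the decay of the difference matrix survives every operation of the KAM scheme. We show that this work can be omitted.

\subsection{Main theorem and related results}

Let $(h_i)_{i\ge1}$ be the Hermite basis, so that $Hh_i=\lambda_ih_i$. Let $\cH^p$ be the space with norm $\|f\|_p^2=\sum_i i^p|\langle f,h_i\rangle|^2$. Thus $\cH^0=L^2(\bR)$, the domain of $H$ is $\cH^2$, and $\cH^{-2}$ is its dual. For $p\ge0$, a solution in $\cH^p$ is a function in $C(\bR,\cH^p)\cap C^1(\bR,\cH^{-2})$ that satisfies the equation in $\cH^{-2}$.

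\begin{theorem}\label{main}
Let $V$ satisfy \eqref{pot}. There are $\epsilon_*,C>0$ such that for each $\epsilon\in(0,\epsilon_*)$ there is a Cantor set $\Pi_\epsilon\subset\Pi$ with
\[
\meas(\Pi\setminus\Pi_\epsilon)\le C\epsilon^{1/3}
\]
and the following property. For every $\omega\in\Pi_\epsilon$ there are real numbers $\lambda_i^\infty$ and operators $\Psi(\theta)=\Psi_{\omega,\epsilon}(\theta)$, unitary on $L^2$ for real $\theta$, such that for all $p\in[0,2]$:
\begin{enumerate}
\item[(i)] $\Psi$ is a holomorphic map from $\bT^n_{\sigma/2}$ to the invertible elements of $\B(\cH^p)$, and
\[
|\lambda_i^\infty-\lambda_i|\le C\epsilon,\qquad
\|\Psi^{\pm1}(\theta)-\id\|_{\B(\cH^p)}\le C\epsilon^{2/3}
\]
for all $i\ge1$ and $\theta\in\bT^n_{\sigma/2}$;
\item[(ii)] $\psi$ solves \eqref{sch} in $\cH^p$ if and only if $\phi(t)=\Psi^{-1}(\omega t)\psi(t)$ solves
\[
\mi\partial_t\phi=H^\infty\phi,\qquad H^\infty=\diag(\lambda_i^\infty),
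\]
in $\cH^p$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{HW}, with the exponent $\frac{1-\delta}{17(5-\delta)}$ of the measure bound improved to $\frac13$. The usual consequences follow.

\begin{corollary}\label{cor}
Let $\omega\in\Pi_\epsilon$ and $p\in[0,2]$. Each initial datum in $\cH^p$ gives a unique solution of \eqref{sch} in $\cH^p$. It is almost periodic, and $\big|\|\psi(t)\|_p-\|\psi(0)\|_p\big|\le C\epsilon^{2/3}\|\psi(0)\|_p$ for all $t$. The Floquet operator $K_\omega=-\mi\omega\cdot\partial_\theta+H+\epsilon V$ on $L^2(\bT^n\times\bR)$ has pure point spectrum.
\end{corollary}

The proof also covers the logarithmic weakening of \eqref{pot} anticipated in \cite[Remark 1.4]{HW}; see Remark \ref{log}.

\subsection{Paper novelties and outline}

Let $T^\dagger=x-\partial_x$ be the creation operator. The proof rests on the identity
\[
[K_\omega,T^\dagger]=2T^\dagger+\epsilon\,\partial_xV .
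\]
Suppose for a moment that $K_\omega$ has eigenfunctions $u_i$ close to $h_i$, with eigenvalues $\lambda_i+d_i$. The matrix element of this identity between $u_i$ and $u_{i+1}$ reads
\[
(d_{i+1}-d_i)\,(T^\dagger u_i,u_{i+1})=\epsilon\,(\partial_xV\,u_i,u_{i+1}).
\]
The scalar product on the left has size $i^{1/2}$, and the one on the right is $O(i^{\delta/2})$. Hence $d_{i+1}-d_i=O(\epsilon\, i^{-(1-\delta)/2})$. Similarly, a matrix element of $K_\omega-K_{\tilde\omega}$ shows that $d_i$ is Lipschitz in $\omega$.

Each KAM step provides approximate eigenfunctions, and both computations apply to them with an error of the size of the current remainder. That error is smaller than the width of the resonances to be removed. Both computations involve only the \emph{original} operator, so the iteration has no structure to preserve. This observation, made precise in Lemma \ref{key}, is the new point of the paper. It removes three parts of the proof in \cite{HW}:
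\begin{itemize}
\item[(I)] the spaces of matrices with decaying differences, with their product estimates and the corresponding estimates for the homological equation;
\item[(II)] the estimates on the Hermite matrix elements of $V$, and the eigenfunction bounds used to prove them;
\item[(III)] all derivatives in $\omega$, and with them Whitney smoothness.
\end{itemize}

The other ingredients are known. For exact eigenfunctions, the two computations are a hypervirial relation \cite{Hir} and a finite-difference form of the Hellmann--Feynman formula \cite{Fey}. The commutator of $V$ with a ladder operator is applied to the unperturbed Hermite functions in \cite{LW,HW}, and our counting of resonances follows those papers. The conjugation step is the standard one \cite{BG}. Solving the homological equation in operator norm, and reading a commutator with $H$ off the equation, are taken from \cite{HW}. Lemma \ref{aux}(a) is \cite[Lemma B.2]{HW} (compare \cite{Pos96}), and we reprove it. The geometrically convergent scheme in weighted Fourier norms follows R\"ussmann \cite{Rus} and P\"oschel \cite{Pos}.

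Section \ref{s2} states an abstract reducibility theorem and deduces Theorem \ref{main}. Section \ref{s3} proves the abstract theorem. The appendix contains two elementary operator bounds.

\subsection{Notation}

We write $\|\cdot\|$ for the norms of $L^2(\bR)$ and $\B(L^2)$. Scalar products are linear in the first argument, and $B_{ij}=\langle Bh_j,h_i\rangle$. The operators $T=x+\partial_x$ and $T^\dagger=x-\partial_x$ satisfy $T^\dagger h_i=\sqrt{2i}\,h_{i+1}$, $Th_{i+1}=\sqrt{2i}\,h_i$ and $Th_1=0$. Therefore
\begin{equation}\label{ladder}
\|Tf\|,\ \|T^\dagger f\|,\ \|xf\|\le\sqrt2\,\|f\|_1 .
\end{equation}

Frequencies and $\Im\theta$ are measured in the maximum norm, and $k\in\bZ^n$ in the $\ell^1$ norm. (Any other dual pair of $\ell^q$ norms works in the same way.) Let $\A_\rho$ be the Banach algebra of $\B(L^2)$-valued functions
\[
F(\theta)=\sum_{k\in\bZ^n}\widehat F(k)e^{\mi k\cdot\theta},\qquad |F|_\rho:=\sum_k\|\widehat F(k)\|e^{\rho|k|}<\infty .
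\]
Note that $\|F(\theta)\|\le|F|_\rho$ on $\bT^n_\rho$. We call $F$ Hermitian, anti-Hermitian or unitary if $F(\theta)$ is so for real $\theta$. Unbounded operators in $(\theta,x)$ act on $\cD:=C^1(\bT^n,\cH^2)$.

We put $\alpha=(1-\delta)/2$. The constant implied by $\lesssim$ depends only on $n,\sigma,\delta$ and on the constant in \eqref{pot}, or in (H1)--(H2) below.

\section{Reducibility theorem and its application}\label{s2}

\subsection{Reducibility theorem}

We allow any Hermitian perturbation $P(\theta)$ that has the following two properties for some $M>0$.
\begin{itemize}
\item[(H1)] $\|\widehat P(k)\|\le Me^{-\sigma|k|}$ for all $k\in\bZ^n$.
\item[(H2)] For all real $\theta$ and all $f,g\in\cH^1$,
\[
|\langle T^\dagger f,P(\theta)g\rangle-\langle P(\theta)f,Tg\rangle|\le M\|f\|^{1-\delta}\|f\|_1^{\delta}\,\|g\| .
\]
\end{itemize}
The expression bounded in (H2) is the weak form of $[P,T^\dagger]$.

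\begin{theorem}\label{red}
Assume \textup{(H1)} and \textup{(H2)}. There is $\eta_*>0$ such that, if $0<\gamma\le\frac12$ and $0<\epsilon\le\eta_*\gamma$, there is a Borel set $\Pi_\infty\subset\Pi$ with $\meas(\Pi\setminus\Pi_\infty)\lesssim\gamma$ on which the following holds. For each $\omega\in\Pi_\infty$ there are a real diagonal operator $H^\infty=\diag(\lambda_i^\infty)$ and a unitary $\Psi$, holomorphic from $\bT^n_{\sigma/2}$ to $\B(\cH^p)$ for every $p\in[0,2]$, such that
\begin{equation}\label{conj}
(H+\epsilon P)\Psi-\mi\omega\cdot\partial_\theta\Psi=\Psi H^\infty\qquad\text{on }\cH^2 .
\end{equation}
Moreover $|\lambda_i^\infty-\lambda_i|\lesssim\epsilon$ for all $i$, and $\|\Psi^{\pm1}(\theta)-\id\|_{\B(\cH^p)}\lesssim\epsilon/\gamma$ on $\bT^n_{\sigma/2}$.
\end{theorem}

\subsection{Application to the quantum harmonic oscillator}

\begin{lemma}\label{check}
If $V$ satisfies \eqref{pot}, then multiplication by $V(\cdot,\theta)$ satisfies \textup{(H1)} and \textup{(H2)}.
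\end{lemma}

\begin{proof}
Shifting the contour in $\theta$ gives $\sup_x|\widehat V(x,k)|\le Ce^{-\sigma|k|}$, which is (H1). For real $\theta$, integration by parts gives
\begin{equation}\label{parts}
\langle T^\dagger f,Vg\rangle-\langle Vf,Tg\rangle=\langle \partial_xV\,f,g\rangle
\end{equation}
when $f,g$ are finite combinations of Hermite functions. By \eqref{ladder} and density, this extends to $f,g\in\cH^1$. H\"older's inequality and \eqref{ladder} then give
\[
\|\partial_xV\,f\|\lesssim\|(1+|x|)^\delta f\|\le\|f\|^{1-\delta}\|(1+|x|)f\|^\delta\lesssim\|f\|^{1-\delta}\|f\|_1^\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Apply Theorem \ref{red} with $P=V$ and $\gamma=\epsilon^{1/3}$, which is allowed for small $\epsilon$. This gives (i) on $\Pi_\infty$. To obtain a Cantor set $\Pi_\epsilon$, choose a compact subset of $\Pi_\infty\cap(\bR\setminus\mathbb Q)^n$ that loses at most $\gamma$ in measure. Then pass to its perfect kernel, which removes only countably many points.

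For real $\theta$ we have $\Psi^{\pm1}=(\Psi^{\mp1})^*$. By duality, $\Psi^{\pm1}$ are therefore also smooth functions on $\bT^n$ with values in $\B(\cH^{-2})$. By density, \eqref{conj} holds between operators from $L^2$ to $\cH^{-2}$. So $\phi\mapsto\psi=\Psi(\omega t)\phi$ is a bijection of $C(\bR,\cH^p)\cap C^1(\bR,\cH^{-2})$, and
\[
(\mi\partial_t-H-\epsilon V)\psi=\Psi(\omega t)(\mi\partial_t-H^\infty)\phi .
\]
This proves (ii).\qed

\medskip
The statements on solutions in Corollary \ref{cor} follow from the formula $\psi(t)=\Psi(\omega t)e^{-\mi tH^\infty}\Psi^{-1}(0)\psi(0)$. By \eqref{conj}, the functions $e^{\mi k\cdot\theta}\Psi(\theta)h_i$ form a complete orthogonal system of eigenfunctions of $K_\omega$, which gives the last statement.

\section{Proof of the reducibility theorem via KAM iteration}\label{s3}

From now on $K_\omega=-\mi\omega\cdot\partial_\theta+H+\epsilon P$ and $\eta=\epsilon/\gamma$, so that $\epsilon\le\eta\le\eta_*$. We decrease $\eta_*$ finitely many times, independently of $\gamma$, of $\omega$ and of the step of the iteration. Hypothesis (H2) enters only in Section \ref{smeas}.

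\subsection{Homological equation}

Given a Hermitian $R\in\A_\rho$ and $N>0$, write
\begin{equation}\label{split}
R=Z+Q+R^>,\qquad Z=\diag\big(\widehat R(0)_{ii}\big),\qquad R^>=\sum_{|k|>N}\widehat R(k)e^{\mi k\cdot\theta}.
\end{equation}
All three parts are Hermitian, with $\|Z\|\le|R|_\rho$ and $|Q|_\rho\le2|R|_\rho$.

\begin{proposition}\label{homo}
Let $D=\diag(d_i)$ be real and bounded, and put $L=-\mi\omega\cdot\partial_\theta+H+D$. Suppose that, for some $\kappa>0$,
\begin{equation}\label{NR}
\begin{gathered}
|k\cdot\omega+2(i-j)+d_i-d_j|\ge\kappa(1+|i-j|)\\
\text{whenever }|k|\le N\text{ and }(k,i-j)\ne(0,0).
\end{gathered}
\end{equation}
Then there is an anti-Hermitian trigonometric polynomial $S$, with coefficients in $\B(\cH^p)$ for all $p\in[0,2]$, such that $[L,S]=-Q$ on $\cD$ and $|S|_\rho\le2|R|_\rho/\kappa$.
\end{proposition}

\begin{proof}
For the triples $(k,i,j)$ in \eqref{NR} put
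\[
\widehat S(k)_{ij}=-\frac{\widehat R(k)_{ij}}{k\cdot\omega+2(i-j)+d_i-d_j},
\]
and let all other entries vanish. Lemma \ref{aux}(a) gives $\|\widehat S(k)\|\le2\|\widehat R(k)\|/\kappa$. The divisor changes sign under $(k,i,j)\mapsto(-k,j,i)$, so $S$ is anti-Hermitian. Entry by entry,
\[
[H,\widehat S(k)]=-\widehat Q(k)-(k\cdot\omega)\widehat S(k)-[D,\widehat S(k)] .
\]
The right side is bounded, so Lemma \ref{aux}(b) gives the remaining assertions.
\end{proof}

\subsection{KAM iteration}

For $m\ge0$ set
\[
\rho_m=\frac{2\sigma}3+\frac{\sigma}{m+4},\quad N_m=\frac3{\rho_m-\rho_{m+1}},\quad
\gamma_m=4^{-m}\gamma,\quad \epsilon_m=8^{-m}\epsilon|P|_{\rho_0}.
\]
Then $N_m\lesssim(m+1)^2$. Since $\rho_0<\sigma$, (H1) gives $\epsilon_0\lesssim\epsilon$, and so $\epsilon_m/\gamma_m\lesssim2^{-m}\eta$.

\begin{lemma}[KAM iteration]\label{iter}
There are Borel sets $\Pi=\Pi_0\supset\Pi_1\supset\cdots$ and, for $\omega\in\Pi_m$, a real diagonal operator $D_m$, a Hermitian $R_m$ and a unitary $U_m$ with the following properties.
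\begin{enumerate}
\item[(a)] $\Pi_{m+1}$ is the set of $\omega\in\Pi_m$ that satisfy \eqref{NR} with $(D,N,\kappa)=(D_m,N_m,\gamma_m)$.
\item[(b)] $D_0=0$, $\|D_{m+1}-D_m\|\le\epsilon_m$, $|R_m|_{\rho_m}\le\epsilon_m$, and on $\cD$
\begin{equation}\label{step}
K_\omega U_m=U_m(L_m+R_m),\qquad L_m:=-\mi\omega\cdot\partial_\theta+H+D_m .
\end{equation}
\item[(c)] $U_0=\id$ and $|U_{m+1}-U_m|_{2\sigma/3}\lesssim2^{-m}\eta$. For $p\in[0,2]$ the map $U_m$ is entire with values in $\B(\cH^p)$, and for $\theta\in\bT^n_{\sigma/2}$ and $v\in\bR^n$
\begin{equation}\label{Ubound}
\|U_m(\theta)-\id\|_{\B(\cH^p)}\lesssim\eta,\qquad |v\cdot\partial_\theta U_m|_{\sigma/2}\lesssim\eta|v| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $D_0=0$, $R_0=\epsilon P$ and $U_0=\id$. Given step $m$, define $\Pi_{m+1}$ by (a) and fix $\omega\in\Pi_{m+1}$. Split $R_m$ as in \eqref{split} with $N=N_m$. Proposition \ref{homo} provides $S=S_m$ with
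\[
[L_m,S]=-Q,\qquad |S|_{\rho_m}\le2\epsilon_m/\gamma_m\lesssim2^{-m}\eta .
\]
The operator $S$ is bounded on $\cD$ and on $C(\bT^n,L^2)$, and $L_m$ is bounded from the first space to the second. We may thus differentiate $e^{-\tau S}L_me^{\tau S}$ in $\tau$, and the derivative is $-e^{-\tau S}Qe^{\tau S}$. Hence $e^{-S}(L_m+R_m)e^S=L_m+Z+R_{m+1}$, where
\[
R_{m+1}:=R^>+(e^{-S}R_me^S-R_m)-\int_0^1(e^{-\tau S}Qe^{\tau S}-Q)\,d\tau
\]
is Hermitian. The choice of $N_m$ gives $|R^>|_{\rho_{m+1}}\le e^{-3}\epsilon_m$. Since $\A_{\rho_m}$ is a Banach algebra, for small $\eta_*$ we get
\[
|R_{m+1}|_{\rho_{m+1}}\le e^{-3}\epsilon_m+3\big(e^{2|S|_{\rho_m}}-1\big)\epsilon_m\le\epsilon_m/8 .
\]
So (b) holds with $D_{m+1}=D_m+Z$ and $U_{m+1}=U_me^{S_m}$. All matrix entries are obtained from $\omega$ by countably many arithmetic operations and limits. They are therefore Borel functions of $\omega$, and the sets $\Pi_m$ are Borel.

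It remains to prove (c). The product $U_m=e^{S_0}\cdots e^{S_{m-1}}$ is entire with values in $\B(\cH^p)$, and
\[
|U_m-\id|_{2\sigma/3}\le\exp\Big(\sum_{l<m}|S_l|_{\rho_l}\Big)-1\lesssim\eta .
\]
This gives the bound on $U_{m+1}-U_m=U_m(e^{S_m}-\id)$. It also gives the second bound in \eqref{Ubound}, because $|k|e^{-\sigma|k|/6}\lesssim1$. Applying \eqref{step} to the $\theta$-independent functions $h_j$, we find entry by entry
\begin{equation}\label{HU}
[H,U_m]=\mi\omega\cdot\partial_\theta U_m-\epsilon PU_m+U_m(D_m+R_m).
\end{equation}
This holds for real $\theta$, hence on $\bT^n_{\sigma/2}$ by analytic continuation. The right side has norm $\lesssim\eta$ in $\A_{\sigma/2}$. Lemma \ref{aux}(b), applied to $U_m(\theta)-\id$, gives the first bound in \eqref{Ubound}.
\end{proof}

\subsection{Measure estimates}\label{smeas}

Fix $m$ and write $D_m=\diag(d_i(\omega))$ for $\omega\in\Pi_m$.

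\begin{lemma}\label{key}
For all $\omega,\tilde\omega\in\Pi_m$ and $i\ge1$,
\begin{align}
|d_{i+1}(\omega)-d_i(\omega)|&\lesssim\epsilon\, i^{-\alpha}+\epsilon_m,\label{gap}\\
|d_i(\omega)-d_i(\tilde\omega)|&\le\tfrac14|\omega-\tilde\omega|+4\epsilon_m.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
Put $u_i=U_mh_i\in\cD$ and $r_i=U_mR_mh_i$. By \eqref{step},
\begin{equation}\label{quasi}
K_\omega u_i=(\lambda_i+d_i)u_i+r_i .
\end{equation}
At each real $\theta$ we have $\|u_i\|=1$ and $\|r_i\|\le\epsilon_m$. For small $\eta_*$, \eqref{Ubound} also gives
\begin{equation}\label{close}
\|u_i-h_i\|\le\tfrac14,\qquad\|u_i-h_i\|_1\le\tfrac14\sqrt i,\qquad\|v\cdot\partial_\theta u_i\|\le\tfrac18|v| .
\end{equation}
Let $(f,g)$ denote the mean of $\langle f(\theta),g(\theta)\rangle$ over $\bT^n$. The operator $K_\omega$ is symmetric on $\cD$ for this scalar product.

\emph{Proof of \eqref{gap}.} For $f,g\in\cD$,
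\[
(T^\dagger f,K_\omega g)-(K_\omega f,Tg)=2(T^\dagger f,g)+\epsilon\big[(T^\dagger f,Pg)-(Pf,Tg)\big].
\]
Indeed, the terms with $\partial_\theta$ cancel after integration by parts. The terms with $H$ give $2(T^\dagger f,g)$, as one sees in the Hermite basis from $\lambda_{i+1}-\lambda_i=2$. Taking $f=u_i$ and $g=u_{i+1}$ and using \eqref{quasi}, we obtain
\begin{equation}\label{virial}
\begin{aligned}
(d_{i+1}-d_i)(T^\dagger u_i,u_{i+1})={}&\epsilon\big[(T^\dagger u_i,Pu_{i+1})-(Pu_i,Tu_{i+1})\big]\\
&+(r_i,Tu_{i+1})-(T^\dagger u_i,r_{i+1}).
\end{aligned}
\end{equation}
By (H2), \eqref{ladder} and \eqref{close}, the right side has modulus $\lesssim\epsilon\, i^{\delta/2}+\epsilon_m\sqrt i$. On the left,
\[
(T^\dagger u_i,u_{i+1})=\sqrt{2i}+\sqrt{2i}\,(h_{i+1},u_{i+1}-h_{i+1})+(T^\dagger(u_i-h_i),u_{i+1}).
\]
Each of the last two terms has modulus at most $\frac14\sqrt{2i}$. Thus $|(T^\dagger u_i,u_{i+1})|\ge\frac12\sqrt{2i}$, and \eqref{gap} follows.

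\emph{Proof of \eqref{lip}.} Mark with a tilde the objects at frequency $\tilde\omega$. By symmetry and \eqref{quasi},
\begin{align*}
(-\mi(\omega-\tilde\omega)\cdot\partial_\theta u_i,\tilde u_i)&=(K_\omega u_i,\tilde u_i)-(u_i,K_{\tilde\omega}\tilde u_i)\\
&=(d_i-\tilde d_i)(u_i,\tilde u_i)+(r_i,\tilde u_i)-(u_i,\tilde r_i).
\end{align*}
By \eqref{close}, the left side has modulus at most $\frac18|\omega-\tilde\omega|$, while $|(u_i,\tilde u_i)|=|1+(u_i,\tilde u_i-u_i)|\ge\frac12$. This gives \eqref{lip}.
\end{proof}

\begin{lemma}\label{measure}
We have $\meas(\Pi_m\setminus\Pi_{m+1})\lesssim N_m^{n+2}\,2^{-\alpha m}\gamma$.
\end{lemma}

\begin{proof}
The set $\Pi_m\setminus\Pi_{m+1}$ is the union of the sets
\[
E_{kij}=\{\omega\in\Pi_m:|k\cdot\omega+2l+d_i(\omega)-d_j(\omega)|<\gamma_m(1+|l|)\},\qquad l=i-j,
\]
over $|k|\le N_m$ and $(k,l)\ne(0,0)$. For small $\eta_*$ we have $|d_i|\le2\epsilon_0\le\frac12$. Since also $\gamma_m\le\frac12$, every $\omega\in E_{kij}$ satisfies $|k\cdot\omega|>\frac32(|l|-1)$. So $E_{kij}$ is empty unless $k\ne0$ and $1+|l|\lesssim|k|\le N_m$. This leaves $\lesssim N_m^{n+1}$ pairs $(k,l)$. We fix one and show that it contributes $\lesssim N_m2^{-\alpha m}\gamma$.

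\emph{The case $\min(i,j)>2^m$.} Summing \eqref{gap} gives $|d_i-d_j|\lesssim|l|\,\epsilon\,2^{-\alpha m}$. All these sets $E_{kij}$ therefore lie in a single slab $|k\cdot\omega+2l|\lesssim N_m2^{-\alpha m}\gamma$. Its intersection with $\Pi$ has measure $\lesssim N_m2^{-\alpha m}\gamma$.

\emph{The case $\min(i,j)\le2^m$.} Choose a coordinate vector $e$ with $k\cdot e\ne0$. If $\omega$ and $\omega+se$ both lie in $E_{kij}$, then \eqref{lip} gives
\[
|s|\le|s\,k\cdot e|\le2\gamma_m(1+|l|)+\tfrac12|s|+8\epsilon_m ,
\]
so $|s|\lesssim N_m\gamma_m$. By Fubini's theorem, $\meas(E_{kij})\lesssim N_m\gamma_m$. There are $2^m$ such pairs $(i,j)$ with $i-j=l$, and together they contribute $\lesssim N_m2^{-m}\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{red}}

Let $\Pi_\infty=\bigcap_m\Pi_m$. By Lemma \ref{measure},
\begin{equation}\label{sum}
\meas(\Pi\setminus\Pi_\infty)\lesssim\gamma\sum_{m\ge0}(m+1)^{2n+4}\,2^{-\alpha m}\lesssim\gamma .
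\end{equation}
Fix $\omega\in\Pi_\infty$. By Lemma \ref{iter}, we have $U_m\to\Psi$, $D_m\to D_\infty$ and $R_m\to0$ in $\A_{2\sigma/3}$. Here $\Psi$ is unitary, and $D_\infty$ is real and diagonal with $\|D_\infty\|\le2\epsilon_0\lesssim\epsilon$. Put $H^\infty=H+D_\infty$.

The right side of \eqref{HU} converges in $\A_{\sigma/2}$. Lemma \ref{aux}(b), applied to $U_m-U_{m'}$, then shows that $U_m\to\Psi$ in $\B(\cH^p)$ uniformly on $\bT^n_{\sigma/2}$. Hence $\Psi$ is holomorphic with values in $\B(\cH^p)$, and $\|\Psi(\theta)-\id\|_{\B(\cH^p)}\lesssim\eta$ by \eqref{Ubound}. For small $\eta_*$ the Neumann series gives the same bound for $\Psi^{-1}$. Finally, the limit of \eqref{HU} is \eqref{conj}.\qed

\medskip
The two remarks below are not needed for Theorem \ref{main}. They use the fact that (H2) served only to bound the bracket in \eqref{virial}.

\begin{remark}\label{log}
Theorem \ref{main} remains true if the second bound in \eqref{pot} is replaced by $|\partial_xV|\le C(1+|x|)\ln^{-\beta}(2+|x|)$ with $\beta>2n+5$; the constants then depend on $\beta$. By \eqref{parts}, the bracket equals $(\partial_xV\,u_i,u_{i+1})$. Splitting the line at $|x|=i^{1/4}$ gives $\|\partial_xV\,u_i\|\lesssim\sqrt i\,\ln^{-\beta}(2+i)$. So $i^{-\alpha}$ becomes $\ln^{-\beta}(2+i)$ in \eqref{gap}, and $2^{-\alpha m}$ becomes $(m+1)^{-\beta}$ in Lemma \ref{measure}. The series in \eqref{sum} still converges.
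\end{remark}

\begin{remark}
In Theorem \ref{red}, (H2) can be replaced by the matrix hypothesis of \cite[Theorem 2.4]{HW}, namely $|P_{a+1,b+1}-P_{ab}|\lesssim\min(a,b)^{-\alpha}$ with $0<\alpha\le1$. In place of $T^\dagger$ and $T$, use the shift $Wh_i=h_{i+1}$ and its adjoint. Then $[H,W]=2W$, and $[P,W]$ is bounded with entries $[P,W]_{a+1,b}=P_{a+1,b+1}-P_{ab}$. By \eqref{HU}, $\|(H-\lambda_i)u_i\|\lesssim1$. So the Hermite coefficients of $u_i$ have $\ell^1$ norm $O(1)$, and those of index at most $1+i/2$ have $\ell^2$ norm $O(1/i)$. This gives $|([P,W]u_i,u_{i+1})|\lesssim i^{-\alpha}$, and \eqref{gap} follows as before.

That abstract theorem also asserts Whitney $C^1$ dependence of $\lambda_i^\infty$ on $\omega$, which is not part of \cite[Theorem 1.1]{HW}. Here we obtain Lipschitz dependence, by letting $m\to\infty$ in \eqref{lip}.
\end{remark}

\appendix

\section{An auxiliary lemma}

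\begin{lemma}\label{aux}
Let $B\in\B(L^2)$.
\begin{enumerate}
\item[(a)] If a matrix $X$ satisfies $|X_{ij}|\le|B_{ij}|/(1+|i-j|)$, then $\|X\|\le2\|B\|$.
\item[(b)] Suppose that $\big((\lambda_i-\lambda_j)B_{ij}\big)$ is the matrix of a bounded operator, denoted by $[H,B]$. Then
\[
\|B\|_{\B(\cH^p)}\le\|B\|+\|[H,B]\|\qquad\text{for all }p\in[0,2],
\]
and $HB-BH=[H,B]$ on $\cH^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_j=\langle f,h_j\rangle$.

(a) Since $\sum_{l\in\bZ}(1+|l|)^{-2}<4$, the Cauchy--Schwarz inequality gives $|(Xf)_i|^2\le4\sum_j|B_{ij}|^2|f_j|^2$. Sum over $i$ and use $\sum_i|B_{ij}|^2=\|Bh_j\|^2\le\|B\|^2$.

(b) Let $\N=(H+1)/2=\diag(i)$, so that $\|f\|_p=\|\N^{p/2}f\|$. For $f\in\cH^2$ and each $i$ we have $i\,(Bf)_i=(B\N f)_i+\frac12([H,B]f)_i$. This proves the case $p=2$ and the last identity. The case $p=0$ is trivial. For the remaining $p$, take $f,g$ with finitely many nonzero coefficients and apply the three lines theorem to $z\mapsto\sum_{i,j}(i/j)^zB_{ij}f_j\overline{g_i}$ on $0\le\Re z\le1$.
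\end{proof}

\end{document}
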